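\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \newtheorem{Thm}{ }[section]
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\title{The twisted Petri theorem in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E$ be a generic vector bundle of rank $r$ on a generic curve of genus $g$. We show that the twisted Petri map
$$P_E(F):H^0(E\otimes F)\otimes H^0(K\otimes E^*\otimes F^*)\rightarrow H^0(K\otimes \End F)$$
is injective for every bundle $F$ of rank $n$ whose Segre invariants are at least $\kappa(n)g/r$. The constant $\kappa(n)$ depends only on $n$, and the threshold $g/r$ is sharp up to this constant.

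Mathematics subject classification 14H60.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, with canonical bundle $K$, and let $U(n,d)$ be its moduli space of stable bundles of rank $n$ and degree $d$. A bundle $E$ of rank $r$ determines twisted Brill-Noether loci
$$B^k_{n,d}(E)=\{F\in U(n,d)\mid h^0(E\otimes F)\ge k\}.$$
Put $\chi=\chi(E\otimes F)$ and assume $k>\max(0,\chi)$. These loci are determinantal, with expected dimension
$$\rho=n^2(g-1)+1-k(k-\chi).$$
Their local structure is governed by the Petri map
$$P_E(F):H^0(E\otimes F)\otimes H^0(K\otimes E^*\otimes F^*)\rightarrow H^0(K\otimes \End F),$$
which multiplies sections and takes the trace on $E$. Where it is injective, $B^k_{n,d}(E)$ is locally the inverse image of a generic determinantal variety under a smooth map.

For $n=r=1$, injectivity on the generic curve is the Gieseker-Petri theorem (see \cite{ACGH}). Teixidor i Bigas \cite{T1} proved it for $n=1$ and generic $E$ of any rank. Together with the existence theorem of Ghione \cite{G}, this settles the case of line bundles.

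For $n\ge2$ and $E=\cO$ injectivity is false, although there is a symmetric version in rank two and canonical determinant \cite{T2}. For large $k$, the positive results concern the generic point of one specially constructed component: see \cite{CLT} for $E=\cO$, and Hitching, Hoff and Newstead \cite[Theorem 1.2]{HHN} for generic $E$. There are also non-empty twisted loci of negative expected dimension \cite{HHN,BN}, even when $C$ and $E$ are generic.

Our aim is a Petri theorem for every $n$ which applies to all bundles in an explicit open subset of $U(n,d)$, whatever their number of sections. For $n\ge2$, consider the smallest Segre invariant
$$s(F)=\min\{\rk F'\cdot\deg F-n\deg F'\mid F'\subset F,\ 0<\rk F'<n\}.$$
The bundle $F$ is stable when $s(F)>0$. Riemann-Roch gives $s(F)\le ng$, and a generic $F$ has $s(F)\ge(n-1)(g-1)$.

\begin{Thm}\label{main} {\bf Theorem} For each $n\ge2$ there is a constant $\kappa(n)$ with the following property. Let $C$ be a generic curve of genus $g\ge 2$ and $E$ a generic bundle on $C$ of rank $r$ and any degree. Then $P_E(F)$ is injective for every bundle $F$ of rank $n$ such that
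$$s(F)\ge \kappa(n)\,g/r.$$
In particular, the open subset of $U(n,d)$ defined by this inequality does not meet $B^k_{n,d}(E)$ if $\rho<0$. At all of its points in this open set, $B^k_{n,d}(E)$ is normal and Cohen-Macaulay of dimension $\rho$, and it is singular there exactly along $B^{k+1}_{n,d}(E)$.
\end{Thm}

The rank of $E$ need not grow with the genus: any $r\ge\kappa(n)/\epsilon$ handles all $F$ with $s(F)\ge\epsilon g$, in every genus. The next result shows that the threshold has the right order in both $g$ and $r$. It also shows that the open set meets the loci in the existence range of \cite[Theorem 1.1]{HHN}, up to an error of order $g/r+1$.

\begin{Thm}\label{sharp} {\bf Theorem} Let $C$ and $E$ be generic and $n\ge2$.

a) If $r>n$ and $g>3r+1$, there is a stable bundle $F$ of rank $n$ with
$$s(F)>(n-1)\Big(\frac{g-1}{r}-3\Big)$$
for which $P_E(F)$ is not injective.

b) Suppose that the expected dimension $\rho_0$ of $B^{k_0}_{1,d_0}(E)$ satisfies $n^2<\rho_0<g$. Then for all $d\ge nd_0$ and $k\le nk_0$, there is $F\in B^k_{n,d}(E)$ with $s(F)\ge\rho_0-n^2$.
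\end{Thm}

Our constant $\kappa(n)$ is effective but very large. We obtain nothing for small $r$, and we do not determine the dimension of components lying entirely below the threshold.

For the proof, we fix $F$ and let $E$ move. A failure of the theorem gives a family of bundles $E$, of codimension at most $n^2g$, on which the map $P_F(E)$ with values in $H^0(K\otimes\End E)$ has a kernel. We specialize $E$ repeatedly so as to lower the rank of a tensor in this kernel. Tensors of small rank are excluded by the hypothesis on $s(F)$. The cost of each step is controlled by $h^0+h^1$ of $E\otimes F$. We bound this number in sections 2 and 3 by degenerating the curve. Section 4 contains the descent and section 5 the proof of \ref{sharp}.

\section{Preliminaries on reducible curves}

The integer $n\ge2$ is fixed from now on. A sheaf is called acyclic if $h^0=h^1=0$. We write $\mu$ for the slope and $\chi(S,I)$ for $\chi(S^*\otimes I)$.

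Let $\cB$ be the stack of bundles $A$ of a given rank and degree on a smooth curve. It is smooth and irreducible of dimension $-\chi(A,A)$. The exact sequences of bundles $0\to S\to A\to I\to0$ with given ranks and degrees form an irreducible stack of dimension
\begin{equation}\label{ext}
\dim\cB+\chi(S,I).
\end{equation}
The pairs formed by $A$ and a surjection onto a fixed bundle $I$ of smaller rank therefore have dimension $\dim\cB+\chi(A,I)$.

The first lemma is a dimension count going back to Le Potier (cf.\ \cite[\S8]{PR}).

\begin{Thm}\label{nonspecial} {\bf Lemma} Let $F$ be semistable of rank at most $n$ on a smooth curve. If $E$ is generic of rank $r\ge2n^3$ and any degree, then $h^0(E\otimes F)\,h^1(E\otimes F)=0$.
\end{Thm}

\begin{proof}
By duality and a Jordan-H\"older filtration, we may assume that $\chi(E\otimes F)\le0$ and that $F$ is stable, of rank $n'\le n$. By \cite[\S4]{PR}, the subsheaves $I\subset F$ of rank $i$ and degree $i\mu(F)-x$ form a family of dimension at most $i(n'-i)+n'x$. Also $\chi(E^*,I)\le -rx$. Hence the pairs formed by $E$ and a map $E^*\to F$ with such an image have dimension at most
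$$\dim\cB+i(n'-i)-(r-n')x.$$
Either $I=F$ or $x\ge1/n'$, so this is at most $\dim\cB$. If the generic $E$ had a non-zero map, rescaling it would give dimension at least $\dim\cB+1$.
\end{proof}

Let $X$ be a smooth curve with marked points. A {\it weighted bundle} is a bundle on an orbifold curve obtained by extracting roots of the marked points, that is, a parabolic bundle with rational weights. Near a marked point $P$ it has the form $\bigoplus\cO(w_\beta P)f_\beta$. We call $(f_\beta)$ a frame with weights $w_\beta$. Modulo $\ZZ$, the weights do not depend on the frame. The local sections are the sums $\sum c_\beta f_\beta$ with $\operatorname{ord}_Pc_\beta+w_\beta\ge0$. They form an ordinary bundle on $X$, the direct image, which has the same cohomology.

A weighted bundle has {\it level} $b$ if its weights lie in $\frac1b\ZZ$. It is {\it regular} of level $b$ if, at each marked point, every class in $\frac1b\ZZ/\ZZ$ occurs equally often. Suppose that $E$ is regular and $T$ has the same level (which may depend on the point). Then
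\begin{equation}\label{rr}
\chi(E\otimes T)=\rk T\cdot\chi(E)+\rk E\cdot\deg T,
\end{equation}
as one sees by filtering $T$ by line bundles. We put
$$B=(n!)!,\qquad N=B^{2n+1},\qquad r_0=2n^3N.$$

\begin{Thm}\label{acyclic} {\bf Lemma} Let $F$ be a semistable weighted bundle of rank $n$, degree zero and level $N$ on a curve with two marked points $P,Q$. There is a regular $E$ of level $N$ and rank $r_0$ with $E\otimes F$ acyclic.
\end{Thm}

\begin{proof}
Let $\pi$ be a cyclic cover of degree $N$ totally ramified over $P,Q$ and unramified elsewhere. It is \'etale over the orbifold curve, and $\pi^*F$ is an ordinary semistable bundle. By \ref{nonspecial}, there is $\tilde E$ of rank $2n^3$ with $\tilde E\otimes\pi^*F$ acyclic. Take $E=\pi_*\tilde E$.
\end{proof}

\begin{Thm} {\bf Definition} A weighted bundle $F$ of rank $n$ has type $p$ if it has level $B^{2p+1}$ and is a direct sum of $p$ non-zero semistable bundles $F_j$ of degree zero whose determinants have level $B^{2p}$.

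For $G$ with $\chi(G)=0$, let $\nu(G)$ be the least $j$ such that $G(D-D')$ is acyclic for some effective divisors $D,D'$ of degree $j$ on $X$. If there is no such $j$, put $\nu(G)=\infty$.
\end{Thm}

The function $\nu$ is upper semicontinuous, the divisors $D,D'$ can be taken generic, and
\begin{equation}\label{nu}
h^0(G)\le\nu(G)\rk G,\qquad \nu(G)\le |a|+\nu(G(aP-aQ))\quad(a\in\ZZ).
\end{equation}
By a {\it transform} of a rank two bundle $M_0$ at distinct points $x_1,\dots,x_e$ we mean the kernel of a surjection $M_0\to\bigoplus\cO_{x_i}$. The transforms are parametrized by $(\PP^1)^e$.

In the next statement the ground field is any algebraically closed field of characteristic zero. A curve is called generic if it lies over the generic point of the moduli space over $\mathbb Q$.

\begin{Thm}\label{chain} {\bf Proposition} Let $(X,P,Q)$ be a generic two-pointed curve of genus $g\ge1$, let $F$ have type $p$, and fix $a_0\ge0$. There are a regular $E$ of level $N$ and rank $r_0$, an ordinary bundle $M_0$ of rank two, and distinct unmarked points $x_1,\dots,x_e$ with $3^{p-n}g\le e\le g$, with the following property. For every transform $M$ of $M_0$ at these points, $\chi(E\otimes F\otimes M)=0$ and
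\begin{equation}\label{sum}
\sum_{|a|\le a_0}\nu\big(E\otimes F\otimes M(aP-aQ)\big)\le 2nr_0\,e.
\end{equation}
\end{Thm}

The proof is by induction on $g$. We first set up the degeneration used when $g\ge2$.

Choose $E_1$ as in \ref{acyclic}, and a finitely generated field $k_0$ over which the pointed curve, the $F_j$ and $E_1$ are defined. Since the curve is generic, we can embed $k_0$ in the fraction field of a complete discrete valuation ring, with algebraically closed residue field and parameter $t$, so that the stable model has special fiber $X'\cup_RX''$. Here $(X',P,R)$ and $(X'',R,Q)$ are generic of genera $\lfloor g/2\rfloor$ and $\lceil g/2\rceil$.

The node has equation $xy=t^{N'}$, and by base change $N'$ can be made as large as we like. Let $\cX$ be the twisted curve of \cite{AV} with orbifold structure of order $N$ along $P,Q$ and of order $N'$ at $R$. It is regular, with chart $x'y'=t$ at $R$, and $X',X''$ are Cartier divisors on it. Every bundle on its generic fiber extends to $\cX$, by taking a reflexive hull. Every bundle on its special fiber $\cX_0$ lifts to $\cX$, because $H^2$ vanishes. Weighted bundles on $X'$ and $X''$ glue exactly when their weights at $R$ are opposite modulo $\ZZ$. A bundle $G$ on $\cX_0$ fits in an exact sequence
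\begin{equation}\label{node}
0\to G_{|X'}(-R/N')\to G\to G_{|X''}\to0 .
\end{equation}

Consider an extension $\cF=\bigoplus\cF_j$ of $F=\bigoplus F_j$, with restrictions $F'=\bigoplus F'_j$ and $F''=\bigoplus F''_j$. Choose frames of the $F'_j$ at $R$, with weights $w=(w_1,\dots,w_n)$ in all, and frames of the $F''_j$ with weights $-w$. For $v\in{\mathbb Q}^n$, denote by $F'[v]$ and $F''[-v]$ the bundles obtained by keeping these frames and changing their weights to $v$ and $-v$. Call $v$ {\it compatible} with $w$ if
\begin{equation}\label{comp}
w_\beta-w_\gamma\le i\ \Longrightarrow\ v_\beta-v_\gamma\le i\qquad\text{for all }\beta,\gamma\text{ and all }i\in\ZZ .
\end{equation}
We have no control over the denominators of $w$. The next lemma replaces $w$ by weights with bounded denominators. Its first step is Langton's method \cite{Lg}, combined with Faltings' use of an acyclic twist \cite{Fa}.

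\begin{Thm}\label{weights} {\bf Lemma} For large $N'$, there are an extension $\cF$ and a compatible $v$ such that $F'[v]$ and $F''[-v]$ are semistable of degree zero and level $N$, and one of the following holds.

a) Both have type $p$.

b) One of them has a filtration whose graded bundle has type $p+1$.
\end{Thm}

\begin{proof}
Extend $E_1$ to $\cE_1$ and put $\cE=\bigoplus_{i=i_0+1}^{i_0+N'}\cE_1(iX')$. This bundle has rank $N'r_0$ and is regular at $P,Q,R$. By (\ref{rr}), $\chi(E_1)=0$. Then (\ref{node}) gives $\chi(\cE_{|X'})+\chi(\cE_{|X''})=r_0$. Raising $i_0$ by one lowers the first term by $r_0$, so we may assume that both terms lie in $[0,r_0]$.

For any extension $\cF_j$, the module $H^0(\cE\otimes\cF_j)$ is zero and $H^1(\cE\otimes\cF_j)$ has finite length. Choose $\cF_j$ to minimize this length. Let $T$ be a quotient bundle of $F'_j$ or $F''_j$. Replacing $\cF_j$ by the kernel of $\cF_j\to T$ adds $\chi(\cE\otimes T)$ to the length. Hence $\chi(\cE\otimes T)\ge0$, and (\ref{rr}) gives $\deg T\ge-n/N'$. As $\deg F'_j+\deg F''_j=0$, we obtain
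\begin{equation}\label{almost}
|\deg F'_j|\le n/N',\qquad \deg S\le 2n/N'\quad\text{for all subbundles $S$ of $F'_j$ or $F''_j$.}
\end{equation}

Let $S\subset F'_j$ be a subbundle. By Gaussian elimination, it has at $R$ a frame $f_\beta+\sum_{\gamma\notin I}c_{\beta\gamma}f_\gamma$, indexed by the elements $\beta$ of a set $I$, with $\operatorname{ord}_Rc_{\beta\gamma}+w_\gamma\ge w_\beta$. These inequalities persist for compatible $v$. So the corresponding subbundle of $F'_j[v]$ has degree
$$d_S+\sum_{\beta\in I}v_\beta,\qquad\text{where } d_S=\deg S-\sum_{\beta\in I}w_\beta .$$
Modulo $\ZZ$, the number $d_S$ is a sum of weights at $P$. It therefore lies in $B^{-2p-1}\ZZ$, and in $B^{-2p}\ZZ$ when $S=F'_j$. The same discussion applies on $X''$.

Let $\Pi\subset{\mathbb R}^n$ be defined by the following conditions:

(i) the inequalities (\ref{comp});

(ii) $\deg F'_j[v]=0$ for all $j$, which implies $\deg F''_j[-v]=0$;

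(iii) every proper non-zero subbundle of an $F'_j[v]$ or an $F''_j[-v]$ has degree at most zero.

This amounts to a finite linear system with coefficients $0,\pm1$ and constant terms in $\frac1N\ZZ$. Its solution set is bounded, by (i) and (ii). If it had no solution, Farkas' lemma would give a combination of at most $n+1$ of the inequalities, with positive integer coefficients at most $n!$, reading $0\le-\epsilon$ with $\epsilon\ge1/N$. By (\ref{almost}), $w$ satisfies each inequality up to $2n/N'$. This is a contradiction for large $N'$.

Let $v$ be a vertex of $\Pi$. It is determined by $n$ equalities whose determinant divides $B$. If no inequality in (iii) is an equality at $v$, then $v\in B^{-2p-1}\ZZ^n$ and a) holds. Otherwise $v\in B^{-2p-2}\ZZ^n$, and on one side a summand has a proper non-zero subbundle of degree zero. Then $p<n$ and b) holds.
\end{proof}

We now compensate the change from $w$ to $v$ by a change in the weights of $E$.

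\begin{Thm}\label{glue} {\bf Lemma} Let $E',E''$ be regular of level $N$ and rank $r_0$ on $X',X''$. There is a bundle $\cE$ on $\cX$, regular of level $N$ along $P$ and $Q$, such that for $G=(\cE\otimes\cF)_{|\cX_0}$ the two ends of (\ref{node}) have the same direct images as $E'\otimes F'[v]$ and $E''\otimes F''[-v]$.
\end{Thm}

\begin{proof}
By regularity, there are frames at $R$ of $E'$ and $E''$ with weights $u_\alpha-1/N$ and $-u_\alpha$, for some $u_\alpha\in\frac1N\ZZ$. Define $z_\alpha\in\frac1{N'}\ZZ$ by
$$-z_\alpha=\max\{i+w_\beta\mid i\in\ZZ,\ 1\le\beta\le n,\ i+v_\beta+u_\alpha\le0\}.$$
By (\ref{comp}), for all $\beta$ and all $i\in\ZZ$,
\begin{equation}\label{sign}
i+v_\beta+u_\alpha\le0\iff i+w_\beta+z_\alpha\le0 .
\end{equation}
Give the two frames the weights $z$ and $-z$, glue the resulting bundles, and lift to $\cX$.

In the product frame, the coefficients $c$ of a section of $E'\otimes F'[v]$ satisfy $\operatorname{ord}_Rc+v_\beta+u_\alpha>0$. For $G_{|X'}(-R/N')$ the condition is $\operatorname{ord}_Rc+w_\beta+z_\alpha>0$. On $X''$ the two conditions are $\operatorname{ord}_Rc-v_\beta-u_\alpha\ge0$ and $\operatorname{ord}_Rc-w_\beta-z_\alpha\ge0$. They agree on both sides by (\ref{sign}).
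\end{proof}

\begin{proof}[Proof of \ref{chain}]
Suppose $g=1$. Take $E$ from \ref{acyclic}, $e=1$, and $M_0$ stable of degree one. Every transform $M$ is semistable of degree zero, and so is the direct image of $E\otimes F$, since it is acyclic. Their tensor product is a successive extension of $2nr_0$ line bundles of degree zero. Thus each term in (\ref{sum}) is at most one. As $P-Q$ is not torsion, at most $2nr_0$ terms are non-zero.

Suppose $g\ge2$ and apply \ref{weights}. In case a), use the inductive hypothesis on both components. In case b), use it on one component for the graded bundle. This is enough, because passing to the graded bundle cannot decrease $\nu$. On the other component take the bundle given by \ref{acyclic}, no points $x_i$, and $M_0=L\oplus L$ with $L$ generic of degree zero. There (\ref{sum}) holds with $e=0$. Both components have genus at least $g/3$, so in either case the total number $e$ of points lies between $3^{p-n}g$ and $g$.

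Construct $\cE$ by \ref{glue}. Glue the two rank two bundles, and lift the result and the points $x_i$ to the stable model. After a finite base change, any transform $M$ on the geometric generic fiber specializes to transforms $M',M''$ on the components. The line bundle $\cO(aP-aQ)$ has an extension with restrictions $\cO(aP-aR)$ and $\cO(aR-aQ)$. Generic divisors on the components lift as well. So (\ref{node}), \ref{glue} and semicontinuity give $\chi(E\otimes F\otimes M)=0$ and
\begin{align*}
\nu\big(E\otimes F\otimes M(aP-aQ)\big)\le{}&\nu\big(E'\otimes F'[v]\otimes M'(aP-aR)\big)\\
&+\nu\big(E''\otimes F''[-v]\otimes M''(aR-aQ)\big).
\end{align*}
Summing over $a$ proves (\ref{sum}) over an extension of $k_0$. The conclusion is an open condition on $(E,M_0,x_i)$, since the transforms form a complete variety. We can therefore specialize these data to the algebraic closure of $k_0$.
\end{proof}

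From here on, $C$ is a complex curve that is generic in the above sense. Its gonality exceeds $g/2$.

\begin{Thm}\label{block} {\bf Corollary} Let $F$ be semistable of rank $n$ on $C$. There are bundles $E_*$ of rank $r_0$ and $M_0$ of rank two, and $e\ge3^{-n}g$ points, such that every transform $M$ of $M_0$ at these points satisfies
$$h^0(E_*\otimes M\otimes F)=h^1(E_*\otimes M\otimes F)\le(2nr_0)^{3/2}\sqrt g .$$
\end{Thm}

\begin{proof}
Choose generic $P,Q$. The weighted bundle $F(-\mu(F)P)$ has type $1$. Apply \ref{chain} to it with $a_0^2>2nr_0g$, and let $E_*$ be the direct image of $E(-\mu(F)P)$. Put $\nu_0=\min(a_0,\nu(E_*\otimes M\otimes F))$. By (\ref{nu}) and (\ref{sum}),
$$\nu_0^2=\sum_{|a|\le\nu_0}(\nu_0-|a|)\le2nr_0g .$$
So $\nu(E_*\otimes M\otimes F)\le\sqrt{2nr_0g}$, and (\ref{nu}) gives the bound.
\end{proof}

\section{Sections along loci of small codimension}

In this section and the next, $F$ is a fixed stable bundle of rank $n$ on $C$, and $\cB$ is the stack of bundles $E$ of rank $r$ and a fixed degree. A {\it locus} is an irreducible closed substack $Y\subset\cB$. We write $c(Y)$ for its codimension and $h(Y)$ for the generic value on $Y$ of $h^0(E\otimes F)+h^1(E\otimes F)$. The constants $\kappa_1,\kappa_2,\dots$ depend only on $n$.

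A {\it datum of length} $c$ consists of a bundle $E_0$ of rank $r\ge2r_0$, points $x_1,\dots,x_c$, not necessarily distinct, and a surjection
$$E_0\to\bigoplus_{i=1}^c\CC^{r_0}\otimes\CC^2\otimes\cO_{x_i}.$$
A point $\lambda\in(\PP^1)^c$ gives a one-dimensional quotient of each $\CC^2$. Let $E_\lambda$ be the kernel of the resulting map $E_0\to\bigoplus\CC^{r_0}\otimes\cO_{x_i}$. Its determinant does not depend on $\lambda$.

\begin{Thm}\label{meet} {\bf Lemma} Let $Y$ be a locus containing a bundle of determinant $\Lambda$. For every datum of length $c\ge c(Y)$ with $\det E_\lambda\cong\Lambda$, some $E_\lambda$ belongs to $Y$.
\end{Thm}

\begin{proof}
The stack $\cB_\Lambda\subset\cB$ of bundles of determinant $\Lambda$ is smooth and irreducible. Hence so is the stack of the data in question. Those which satisfy the conclusion form a closed subset, because $(\PP^1)^c$ is complete. We show that it contains a non-empty open set.

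Let $E$ be a smooth point of the reduced intersection $Y\cap\cB_\Lambda$. Its normal space in $\cB_\Lambda$ has dimension at most $c$ and is a quotient of $H^1(\End_0E)$, where $\End_0$ denotes traceless endomorphisms. Let $x\in C$ have local coordinate $z$, and let $\theta\in\End E_x$ have square zero and rank $r_0$. The principal part $\theta/z$ defines a class in $H^1(\End_0E)$. Such $\theta$ span the traceless matrices. By Serre duality, these classes therefore span $H^1(\End_0E)$, even if finitely many $x$ are excluded. So we can choose pairs $(x_i,\theta_i)$, $1\le i\le c$, with distinct $x_i$, whose classes span the normal space.

Extend $\theta_i$ as a constant matrix near $x_i$, and define $E_0$ there as $E+z^{-1}\theta_iE$. The subsheaves $(1+\lambda_i\theta_i/z)E$ of $E_0$ are then the $E_\lambda$ of a datum. The map $\lambda\mapsto E_\lambda$ is transverse to $Y\cap\cB_\Lambda$ at $\lambda=0$. Hence the families given by all nearby data also meet $Y$.
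\end{proof}

\begin{Thm}\label{bound} {\bf Proposition} There is $\kappa_1$ such that every locus $Y$ with $\kappa_1(c(Y)+g)\le rg$ satisfies
$$h(Y)\le|\chi|+\kappa_1\,\frac{c(Y)+g}{\sqrt g}.$$
\end{Thm}

\begin{proof}
Take $E_*,M_0,e$ from \ref{block} and put $q=\lceil c(Y)/e\rceil\le3^n(c(Y)+g)/g$. For $\kappa_1$ large we have $r\ge2r_0$ and $r\ge2r_0q+4n^3$. Consider
$$E_0=(E_*\otimes M_0)^{\oplus q}\oplus G_1\oplus G_2,$$
where $\rk G_1=2n^3$, $\chi(G_1\otimes F)=0$, and $G_2$ makes up the rank. The fibers of the $q$ copies of $E_*\otimes M_0$ at the $e$ points give a datum of length $qe\ge c(Y)$.

Choose the degree of $G_2$ so that the $E_\lambda$ lie in $\cB$. Then $\chi(G_2\otimes F)=\chi$. By \ref{nonspecial}, the $G_i$ with $h^0(G_i\otimes F)\,h^1(G_i\otimes F)=0$ are dense and open, and so are their determinants. Hence we can choose them so that $\det E_\lambda$ is the determinant of a member of $Y$.

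By \ref{meet}, $Y$ contains a bundle $\bigoplus_{i=1}^q(E_*\otimes M_i)\oplus G_1\oplus G_2$, where the $M_i$ are transforms of $M_0$. By semicontinuity, $h(Y)\le2q(2nr_0)^{3/2}\sqrt g+|\chi|$.
\end{proof}

\section{Lowering the rank of elements in the kernel}

Assume $r\ge6n$. A {\it relation} at $E$ is a non-zero element $\phi$ of the kernel of
$$P_F(E):H^0(E\otimes F)\otimes H^0(K\otimes E^*\otimes F^*)\to H^0(K\otimes\End E).$$
If $\phi$ has rank $m$ as a tensor, write $\phi=\sum_{i=1}^m\sigma_i\otimes\tau_i$. The $\sigma_i$ are linearly independent, as are the $\tau_i$. They define maps
$$\sigma:E^*\to F^{\oplus m},\qquad\tau:E\to(K\otimes F^*)^{\oplus m}.$$
To say that $\phi$ is a relation is to say that the composition $E^*\to F^{\oplus m}\to K\otimes E^*$ of $\sigma$ with the transpose of $\tau$ vanishes. We call $\phi$ {\it narrow} if the images of $\sigma$ and $\tau$ both have rank less than $3n$. A relation with $m=1$ is narrow.

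\begin{Thm}\label{narrow} {\bf Lemma} If the generic point of a locus $Y$ has a narrow relation, then
$$r\,s(F)\le12n^2\,(c(Y)+3ng).$$
\end{Thm}

\begin{proof}
Let $I,J$ be the images of $\sigma,\tau$, and put $\eta=(c(Y)+3ng)/r$. With $i=\rk I$, formula (\ref{ext}) gives
$$-c(Y)\le ir\big(\mu(I)+\mu(E)\big)-i(r-i)(g-1).$$
Hence $\mu(I)\ge g-1-\mu(E)-\eta$. In the same way, $\mu(J)\ge g-1+\mu(E)-\eta$. Since $\mu(J)\le2g-2-\mu(F)$, it follows that $\mu(F)-\mu(I)\le2\eta$.

Write $\delta(S)=\rk S\cdot\mu(F)-\deg S$. This function is additive in exact sequences and non-negative on subsheaves of $F^{\oplus m}$, and $\delta(I)\le6n\eta$. Suppose the lemma is false. Then $\delta(I)<s(F)/2n\le g/2$. In particular:

$(*)$ a non-zero subsheaf $S\subset F$ with $\delta(S)\le\delta(I)$ has rank $n$.

Let $I_j$ be the projection of $I$ to the first $j$ summands of $F^{\oplus m}$. By $(*)$, the kernel of $I_j\to I_{j-1}$ is zero or has rank $n$. If it has rank $n$ for all $j$, then $\sigma$ is generically onto, and so $\tau=0$. This is absurd. Let $j$ be the first index for which the kernel is zero.

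Then $I_{j-1}\subset F^{\oplus(j-1)}$ has finite colength at most $\delta(I)$, and $\sigma_j=\sum_{l<j}f_l\sigma_l$ for rational endomorphisms $f_l$ of $F$. Each $f_l$ is regular on the intersection $F_l$ of $I_{j-1}$ with the $l$-th summand, and $\delta(F_l)\le\delta(I)$. The coefficients of the characteristic polynomial of $f_l$ are thus sections of $\det F\otimes\det F_l^*$. As rational functions, they have fewer than $g/2$ poles, so they are constant. Hence $f_l$ has an eigenvalue $\lambda_l\in\CC$. The kernel of $f_l-\lambda_l:F_l\to F$ is non-zero and has $\delta\le\delta(F_l)$. By $(*)$, $f_l=\lambda_l$. This contradicts the linear independence of the $\sigma_l$.
\end{proof}

We shall use the following theorem of Bruns \cite{B}. For its consequences on complete families of matrices of constant rank, compare \cite{Lz}.

\begin{Thm}\label{bruns} {\bf Theorem} Let $\phi$ be an $a\times b$ matrix over a Noetherian local ring. If its minors of size $m+1$ vanish and its minors of size $m$ generate a proper ideal, this ideal has height at most $a+b-2m+1$.
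\end{Thm}

Near any $E\in\cB$, the cohomology of $E\otimes F$ is computed by a map of free modules of ranks $h^0(E\otimes F)$ and $h^1(E\otimes F)$. The relations at nearby points form a closed cone of matrices of this size. In particular, the pairs $(E,[\phi])$, where $\phi$ is a relation of rank at most $m$ taken up to scalar, form a stack that is proper over $\cB$.

When the generic point of a locus $Y$ has a relation, we denote by $m(Y)$ the least rank of such a relation.

\begin{Thm}\label{drop} {\bf Lemma} Suppose that the generic point of $Y$ has a relation, but no narrow relation. Then there is a locus $Y'\subset Y$ whose generic point has a relation, with $m(Y')<m(Y)$ and

a) $c(Y')\le3c(Y)+3h(Y)+6n^2$,

b) $c(Y')-c(Y)\le2\,\big(m(Y)-m(Y')\big)\,h(Y')$.
\end{Thm}

\begin{proof}
Write $c,h,m$ for the invariants of $Y$. Let $Z$ be an irreducible closed family of pairs $(E,[\phi])$ that maps onto $Y$ and in which $\phi$ has generic rank $m$. Let $D\subset Z$ be the closed subset where the rank is smaller, and let $\bar D\subset Y$ be its image. Put
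$$u=3n,\qquad j=\Big\lceil\frac{c+h}{3n^2}\Big\rceil,\qquad \ell=h+2jun .$$
Then $ju^2-c\ge\ell$ and $\ell\le2c+3h+6n^2$. We claim that $\bar D$ has a component of codimension at most $\ell$ in $Y$.

At the generic point of $Z$, one of $\sigma,\tau$ has rank at least $u$. The two cases are exchanged on replacing $(E,F)$ by $(E^*,K\otimes F^*)$, so assume it is $\sigma$. Fix distinct points $x_1,\dots,x_j$ at which the generic $\sigma$ has rank at least $u$. Consider the chains $E_1\subset E\subset E_0$ with
$$E_0/E_1\cong\bigoplus\cO_{x_i}^{\oplus2u},\qquad E/E_1\cong\bigoplus\cO_{x_i}^{\oplus u}.$$
Their stack is a bundle over $\cB$ whose fiber is a product of flag varieties. It is also a bundle with fiber $H=Gr(u,2u)^j$ over the smooth stack of pairs $E_1\subset E_0$.

Pull $Z$ and $Y$ back to the stack of chains, where they remain irreducible. Choose a general point $z$ of the pull-back of $Z$, and fix its pair $E_1\subset E_0$. Let $Z_0$ be the component through $z$ of the fiber over this pair. It maps onto a component $Y_0\subset H$ of the corresponding fiber for $Y$. Both are complete, and $\dim Y_0\ge ju^2-c\ge\ell$.

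All relations in $Z_0$ lie in the fixed space $V\otimes W$, where
$$V=H^0(E_0\otimes F),\qquad W=H^0(K\otimes E_1^*\otimes F^*),\qquad\dim V+\dim W\le\ell .$$
So there is a morphism $Z_0\to\PP(V\otimes W)$. At the point $z$, the contractions of the $\sigma_l(x_i)$ with $F^*_{x_i}$ span a subspace of dimension at least $u$ in $E_{x_i}$, and $(E/E_1)_{x_i}$ is a general $u$-dimensional quotient of $E_{x_i}$. Hence, near $z$, these contractions span the subspace $(E/E_1)_{x_i}$ of $(E_0/E_1)_{x_i}$. Thus $\phi$ determines $E$, and the morphism is injective near $z$.

Suppose the claim is false. Since our fiber is general, the inverse image of $\bar D$ in $Y_0$ is empty or has codimension greater than $\ell$. It is then missed by the intersection of $Y_0$ with $\dim Y_0-\ell$ general hyperplanes through the image of $z$. The inverse image of this intersection in $Z_0$ has dimension at least $\ell$ at $z$. We obtain a projective subvariety of $\PP(V\otimes W)$, of dimension at least $\ell$, all of whose points have rank $m$. This contradicts \ref{bruns}, applied at the vertex of its cone. The claim is proved.

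Choose a component $D'$ of $D$ whose image $Y'$ has codimension at most $\ell$ in $Y$. Write $c',h',m'$ for the invariants of $Y'$. Then $m'<m$ and a) holds.

By \ref{bruns}, applied at the generic point of $D'$, the codimension of $D'$ in $Z$ is at most $h'$. As $\dim Z\ge\dim Y$, the generic fiber of $D'\to Y'$ has dimension at least $c'-c-h'$. This fiber is a projective variety of matrices whose ranks lie between $m'$ and $m-1$. Start from a component of its cone and pass repeatedly to a component of the subset where the rank drops. We reach the vertex in at most $m-m'$ steps, and by \ref{bruns} each step lowers the dimension by at most $h'$. Therefore $c'-c-h'\le(m-m')h'$, which gives b).
\end{proof}

\begin{Thm}\label{codim} {\bf Proposition} There is $\kappa(n)$ such that, if $r\,s(F)\ge\kappa(n)g$, the bundles $E$ for which $P_F(E)$ is not injective form a closed subset of codimension greater than $n^2g$ in $\cB$.
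\end{Thm}

\begin{proof}
Put
$$\kappa_2=n^2+n\kappa_1,\qquad\kappa_3=3+3\kappa_2+6n^2,\qquad\kappa_4=(n^2+1)\exp(2\kappa_2\kappa_3),$$
and take $\kappa(n)$ larger than $n\kappa_1\kappa_3\kappa_4$ and $12n^2(\kappa_4+3n)$. As $s(F)\le ng$, we have $r\ge\kappa(n)/n$. Write $x(Y)=c(Y)+g$. Then \ref{bound} applies whenever $x(Y)\le\kappa_3\kappa_4g$. By \ref{narrow}, a locus with $x(Y)\le\kappa_4g$ has no narrow relation at its generic point.

Suppose that $c(Y_0)\le n^2g$ and that the generic point $E$ of $Y_0$ has a relation. Put $m_0=m(Y_0)$, so that $m_0\ge2$. Let $k=h^0(E\otimes F)$ and $l=h^1(E\otimes F)$. The image of $P_F(E)$ is orthogonal to the tangent space of $Y_0$, so it has dimension at most $n^2g$. The cone of tensors of rank less than $m_0$ has dimension $(m_0-1)(k+l-m_0+1)$, and it meets the kernel only in zero. Since $m_0\le\min(k,l)$, we get $(m_0-1)\max(k,l)\le n^2g$. Therefore
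$$m_0-1\le n\sqrt g,\qquad(m_0-1)|\chi|\le n^2g .$$
With \ref{bound}, this gives
\begin{equation}\label{h}
h(Y)\le\frac{\kappa_2\,x(Y)}{m_0-1}\qquad\text{whenever } x(Y)\le\kappa_3\kappa_4g.
\end{equation}

We construct loci $Y_0\supset Y_1\supset\cdots$, with $m_i=m(Y_i)$ strictly decreasing, such that
\begin{equation}\label{x}
x(Y_i)\le(n^2+1)\,g\,\exp\Big(2\kappa_2\kappa_3\,\frac{m_0-m_i}{m_0-1}\Big).
\end{equation}
Suppose $Y_i$ is given. As $m_i\ge1$, we have $x(Y_i)\le\kappa_4g$. So \ref{drop} applies and provides $Y_{i+1}$. Part a) of that lemma and (\ref{h}) give $x(Y_{i+1})\le\kappa_3x(Y_i)$. Hence (\ref{h}) applies to $Y_{i+1}$ too, and part b) gives
$$x(Y_{i+1})\le x(Y_i)\Big(1+2\kappa_2\kappa_3\,\frac{m_i-m_{i+1}}{m_0-1}\Big).$$
This proves (\ref{x}) for $i+1$. The construction never stops, which is impossible because the $m_i$ are positive integers.
\end{proof}

The last step is a use of generic smoothness, in the manner of \cite{AC}.

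\begin{proof}[Proof of \ref{main}]
For stable $E$ and $F$, the source of $P_E(F)$ is zero unless $0\le\mu(E)+\mu(F)\le2g-2$. So we may fix the degree of $F$. Replace the two moduli spaces by \'etale covers carrying universal bundles. Divide their product into finitely many smooth locally closed pieces on which $h^0(E\otimes F)$ is constant. If $(\xi,\zeta)\in H^1(\End E)\oplus H^1(\End F)$ is tangent to a piece, all sections of $E\otimes F$ deform along it. That is,
$$\langle\xi,P_F(E)\phi\rangle+\langle\zeta,P_E(F)\phi\rangle=0\qquad\text{for all }\phi .$$
For generic $E$, generic smoothness shows that every $\xi$ occurs in such a pair, whatever $F$ is. Hence $\ker P_E(F)\subset\ker P_F(E)$ for all stable $F$.

The bundles $F$ depend on at most $n^2g$ parameters. By \ref{codim}, the pairs $(E,F)$ with $r\,s(F)\ge\kappa(n)g$ and $P_F(E)$ not injective do not dominate the moduli space of $E$. This proves injectivity for generic $E$ on our curve $C$. The statement is a constructible condition on $(C,E)$, so it holds on a dense open set of pairs. The remaining assertions follow from the properties of generic determinantal varieties \cite[Chapter II]{ACGH}.
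\end{proof}

\section{Bundles on either side of the threshold}

\begin{proof}[Proof of \ref{sharp} a)]
Put $A=E^*$ and $r'=r-n+1$. Consider flags $S\subset A'\subset A$ with $\rk S=n-1$ and $L=A/A'$ a line bundle. Take the degree of $S$ as large as possible, and then that of $L$ as small as possible, subject to
$$\mu(A/S)-\mu(S)\ge g-1,\qquad\deg L-\mu(A/S)\ge(1-1/r')(g-1).$$
These conditions say that $\chi(S,A/S)\ge0$ and $\chi(A'/S,L)\ge0$. By Hirschowitz's theorem (see \cite[1.2]{RT}), the tensor product of two generic bundles is non-special. Moreover, a subbundle $S$ with $H^1(S^*\otimes A/S)=0$ follows every deformation of $A$. So a generic bundle with the invariants of $A/S$ has a quotient $L$, and a generic $A$ has a subbundle $S$ with generic quotient. The irreducible stack of flags therefore dominates the stack of bundles $A$.

The number $\epsilon=\mu(K\otimes S)-\deg L$ satisfies
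$$0<\frac{g-1}{r}-3<\epsilon\le\frac{g-1}{r'} .$$
Add to the flag an extension
$$0\to L\to F\to K\otimes S\to0 .$$
The resulting stack is still irreducible, and it maps onto the stack of all extensions with these invariants. The subbundle $L$ has $\deg F-n\deg L=(n-1)\epsilon$. By the main theorem of \cite{RT}, the generic such $F$ is stable, and these bundles fill a subset of codimension $(n-1)(g-1)-(n-1)\epsilon$ in their moduli space. By (\ref{ext}), the bundles with $s(F)<(n-1)\epsilon$ have larger codimension. Thus a generic $E$ has a flag and an extension with $s(F)=(n-1)\epsilon$.

Let $\sigma$ be the composition $A\to L\to F$ and $\tau$ the composition $F\to K\otimes S\to K\otimes A$. Both are non-zero, and $P_E(F)(\sigma\otimes\tau)=\sigma\circ\tau=0$ because $S\subset A'$.
\end{proof}

\begin{proof}[Proof of \ref{sharp} b)]
As in \cite{HHN}, we start from line bundles. By \cite{G} and \cite{T1}, there is $L$ of degree $d_0$ with $h^0(E\otimes L)=k_0$ and $P_E(L)$ injective. The orthogonal $T\subset H^1(\cO)$ of the image has dimension $\rho_0$. For $F_0=L^{\oplus n}$, the map $P_E(F_0)$ is a sum of $n^2$ copies of $P_E(L)$. Hence, in a miniversal deformation of $F_0$, the condition $h^0(E\otimes F)\ge nk_0$ defines a smooth germ $Y$ with tangent space $T\otimes\End\CC^n$.

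Let $F$ be generic in $Y$. We claim that $s(F)\ge\rho_0-1$. Write $s(F)=nx$, attained by a subbundle of rank $i$ and degree $id_0-x$. We may assume $x<g/2$. The relative Quot scheme over $Y$ has a component mapping onto $Y$. It contains a point $I\subset F_0$, where its tangent space has dimension at least $\dim Y$. So the obstruction map
$$T\otimes\End\CC^n\to\Ext^1(I,F_0/I)$$
has rank at most $\dim\Hom(I,F_0/I)$.

The saturation $\bar I$ of $I$ defines a map of degree at most $x$ from $C$ to a Grassmannian. As $x$ is less than the gonality, this map is constant. Thus $F_0=\bar I\oplus G$, with $\bar I\cong L^{\oplus i}$ and $G\cong L^{\oplus(n-i)}$, and $\bar I/I$ has length $x$. Let $y$ be the dimension of the kernel of $\Ext^1(\bar I,G)\to\Ext^1(I,G)$. The bound on the obstruction map gives
$$i(n-i)\rho_0-y\le ix+\dim\Hom(I,G).$$
The long exact sequence for $I\subset\bar I$ gives $y+\dim\Hom(I,G)=(n-i)(i+x)$. Together these yield $nx\ge i(n-i)(\rho_0-1)$, which proves the claim.

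To reach any degree $d\ge nd_0$, enlarge $F$ by at most $n-1$ elementary transformations and twist by an effective divisor. No sections are lost, and $s(F)$ decreases by at most $(n-1)^2$.
\end{proof}

\end{document}
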